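\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\begin{document}

\title{Online unit clustering has competitive ratio $\Theta(2^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unit clustering is a basic geometric partitioning problem. In its online version, points of $\R^d$ arrive one at a time, and each must be assigned irrevocably to a cluster, so that every cluster fits into an axis-parallel unit cube. The goal is to use few clusters. The optimal competitive ratio was known only to lie between $\Omega(d)$ and $\frac53\cdot 2^{d-1}$. We prove a lower bound of $2^{d-1}+\frac12$ on the asymptotic competitive ratio of any deterministic or randomized algorithm. This determines the ratio within a factor of $\frac53$ in every dimension, and improves the known lower bounds for all $d\geq 2$. The construction runs a binary search on the position of a grid, so that the offline cluster of a point is decided only after the algorithm has assigned it. For unit covering, where cubes cannot move once placed, the same method gives the tight bound of $2^d$ for randomized algorithms. In contrast, for covering by Euclidean balls we give a deterministic $O(d^2\log^2 d)$-competitive algorithm, where the best previous ratio was $O(1.321^d)$.
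\end{abstract}

\section{Introduction}\label{intro}
Online unit clustering was introduced by Chan and Zarrabi-Zadeh \cite{CZ09}, and was studied further in \cite{ZC09,ES10,EL13,KK15,DT22}. A dimension $d\geq 1$ is given. The input is a sequence of points of $\R^d$, which have to be partitioned into subsets called clusters. Every cluster must have $\ell_\infty$-diameter at most $1$. Equivalently, it must be contained in a {\em unit cube}, that is, a set of the form $z+[0,1]^d$. An online algorithm assigns each point to an existing cluster or to a new one before it sees the next point. Points are never reassigned, and clusters are never merged. The cost is the number of clusters.

A closely related problem is online unit covering \cite{CCFM04}. Here the algorithm places unit cubes so that every point is covered as soon as it arrives, and a cube cannot be moved after it is placed. The two problems coincide offline. Online, clustering gives the algorithm more freedom, since the cube containing a cluster may slide. Thus, lower bounds for clustering hold for covering, and algorithms for covering can be used for clustering. Unit covering is also studied with the balls of other norms in place of cubes, most notably with Euclidean balls.

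We write $A(I)$ for the cost of an algorithm $A$ on an input $I$, and $OPT(I)$ for the optimal offline cost. The absolute competitive ratio of $A$ is $\sup_I \E[A(I)]/OPT(I)$, and its asymptotic competitive ratio is
$$\lim_{K\rightarrow\infty}\ \sup_{I:\ OPT(I)\geq K}\frac{\E[A(I)]}{OPT(I)} \ .$$
The expectation is over the random choices of $A$, if it makes any, and the input does not depend on these choices (the adversary is oblivious). Our lower bounds are for the asymptotic ratio and our upper bounds are for the absolute ratio, so all of them hold for both measures.

In this paper we determine how the competitive ratio of unit clustering grows with the dimension. The algorithm GRID, which uses one cluster for each non-empty cell of a fixed unit grid, has absolute ratio $2^d$, also for covering. A ratio of $\rho$ for clustering on the line yields a ratio of $\rho\cdot 2^{d-1}$ in $\R^d$ \cite{CZ09}. The deterministic $\frac53$-competitive algorithm of Ehmsen and Larsen \cite{EL13} therefore gives $\frac53\cdot2^{d-1}$, which is the best known upper bound. Epstein and van Stee \cite{ES10} asked whether the ratio has to grow with $d$ at all. Dumitrescu and T\'oth \cite{DT22} answered this with a lower bound of $\Omega(d)$. This left an exponential gap, and in particular it left open whether a ratio of $o(2^d)$ is possible (see also \cite{DGT20}). We show that it is not, by proving a lower bound of $2^{d-1}+\frac12$. Table \ref{tab} compares the bounds.

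\begin{table}[b!]
{\small
\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{||c||c|c||c||c||}
\hline\hline
\mbox{Value of } d & \multicolumn{2}{c||}{\mbox{previous lower bound}} & \mbox{new lower bound} & \mbox{upper bound}\\
 & \mbox{deterministic} & \mbox{randomized} & & \mbox{\cite{CZ09,EL13}}\\
\hline
1 & 13/8 ~~\mbox{\cite{KK15}} & 3/2 ~~\mbox{\cite{ES10}} & 3/2 & 5/3\\
\hline
2 & 13/6 ~~\mbox{\cite{EL13}} & 11/6 ~~\mbox{\cite{ES10}} & 5/2 & 10/3\\
\hline
3 & 13/6 ~~\mbox{\cite{EL13}} & 11/6 ~~\mbox{\cite{ES10}} & 9/2 & 20/3\\
\hline
\mbox{general } d & \Omega(d) ~~\mbox{\cite{DT22}} & \Omega(d) ~~\mbox{\cite{DT22}} & \boldsymbol{2^{d-1}+\frac12} & \frac53\cdot 2^{d-1}\\
\hline\hline
\end{array}
$$}
\caption{\label{tab} Bounds for online unit clustering. The new lower bound holds for deterministic and for randomized algorithms.}
\end{table}

Our approach comes from the lower bound of Balogh, B\'ek\'esi, D\'osa, Epstein, and Levin \cite{BBDEL} for bin packing with cardinality constraints. They keep an interval of undecided values, derive the next item from its midpoint, and keep one half of the interval once the item is packed. In this way an item is declared small or large only after the algorithm has dealt with it. (For two items per bin, such a search appears already in \cite{BCKK04}.) We run $d$ searches of this kind together, on the coordinates of the offset of a unit grid. Each point is presented at a vertex of the current grid. Moving the grid slightly then puts the point, permanently, in the interior of any one of the $2^d$ cells around this vertex. As diameter constraints involve only pairs of points, additive gaps suffice here, where \cite{BBDEL} needs multiplicative ones.

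We allow the offline solution to use only a sparse set of cells, arranged so that a vertex touches at most two of them, and two of them share at most one vertex. A cluster of the algorithm that contains points of two such cells is useless at every other vertex. The idea of fixing the offline class of a request afterwards, in order to spoil the class chosen by the algorithm, is due to Halld\'orsson and Szegedy \cite{HS94}, who used it for online graph coloring. The closest geometric construction is the $\Omega(d)$ bound of \cite{DT22}, which also presents perturbed copies of the integer lattice. There, every round uses up one coordinate, and so there are $O(d)$ rounds. In our construction no coordinate is ever used up.

Additionally, we obtain results for unit covering. For cubes, a lower bound of $2^d$ was known for deterministic algorithms \cite{DT22}, and for randomized algorithms when $d=1$ \cite{CZ09}. We prove it for randomized algorithms and all $d$. For Euclidean balls, Charikar et al.\ \cite{CCFM04} gave a ratio of $O(2^d d\log d)$. Dumitrescu, Ghosh, and T\'oth \cite{DGT20} improved this to $O(1.321^d)$, proved a deterministic lower bound of $d+1$, and asked whether there is an exponential lower bound. We answer in the negative with a deterministic algorithm of ratio $O(d^2\log^2 d)$, and we obtain a polynomial ratio for the $\ell_p$ norm for every fixed finite $p$. The same algorithm shows that the exponentially long coordinates produced by our binary search are unavoidable. For cubes and integer points its ratio is $O(d^2)$, which was previously achieved using randomization \cite{DT22}.

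\paragraph{Paper outline.} Section \ref{prem} contains notation and a standard reduction to deterministic algorithms. Section \ref{stru} describes the procedure that generates our inputs. The main result, the lower bound for unit clustering, is proved in Section \ref{mainres}. The lower bound for unit covering is in Section \ref{cover}, and the algorithms are in Section \ref{upper}.

\section{Preliminaries}\label{prem}
We let $\one=(1,\ldots,1)$. Until Section \ref{upper}, all distances are $\ell_\infty$-distances. For $c,y\in\Z^d$, we say that $y$ is a {\em corner} of $c$ if $y\in c+\{0,1\}^d$. The following form of Yao's principle allows us to analyze deterministic algorithms on random inputs.

\begin{lemma}\label{yao}
Suppose that for every integer $m\geq1$ there is a random input $I^m$ with finitely many outcomes, such that every outcome satisfies $m\leq OPT(I^m)\leq U_m$, and every deterministic online algorithm has expected cost at least $V_m$ on $I^m$. Then the asymptotic competitive ratio of every randomized online algorithm is at least $\limsup_{m\rightarrow\infty}V_m/U_m$.
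\end{lemma}
\begin{proof}
Let $A$ be a randomized algorithm. For any fixed value of its random choices, its expected cost on $I^m$ is at least $V_m$. By averaging, some outcome $I$ of $I^m$ satisfies $\E[A(I)]\geq V_m$. This input has $OPT(I)\geq m$ and $\E[A(I)]/OPT(I)\geq V_m/U_m$.
\end{proof}

\section{Construction of inputs}\label{stru}
In this section we define the procedure behind both lower bounds, called SHIFT. It runs in steps $t=1,\ldots,n$ and maintains an {\em offset} $\theta^t\in\R^d$, where $\theta^1=0$. Step $t$ is as follows.

\begin{enumerate}
\item A finite, possibly empty, set $Y_t\subseteq\Z^d$ is selected. The points $y+\theta^t$ for $y\in Y_t$ are presented in lexicographic order. We call $y$ the {\em site} of the point $y+\theta^t$.
\item After the algorithm has handled these points, a vector $b^t\in\{0,1\}^d$ is selected, and we let
$$\theta^{t+1}=\theta^t+2^{-t-1}\cdot(2b^t-\one) \ .$$
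The point $y+\theta^t$ receives the {\em label} $y-b^t\in\Z^d$.
\end{enumerate}

Each application of the procedure specifies the sets $Y_t$ and the vectors $b^t$. Intuitively, the open interval of radius $2^{-t}$ around $\theta^t_i$ contains the $i$th coordinates of all further offsets, and $b^t_i$ decides which half of it is kept. The label of a point names the cell that contains it in all further grids. The next lemma states these invariants.

\begin{lemma}\label{inv}
Let $1\leq t<u\leq n+1$. For every $i$ we have $0<|\theta^u_i-\theta^t_i|<2^{-t}$, and $\theta^u_i>\theta^t_i$ if and only if $b^t_i=1$. Every point of step $t$ whose label is $c$ lies in the open cube $c+\theta^u+(0,1)^d$.
\end{lemma}
\begin{proof}
We have $\theta^u_i-\theta^t_i=\sum_{v=t}^{u-1}2^{-v-1}(2b^v_i-1)$. The first term has absolute value $2^{-t-1}$, and the absolute values of the others add up to less than $2^{-t-1}$. This proves the first claim. If $x=y+\theta^t$ and $c=y-b^t$, then
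$$x_i-c_i-\theta^u_i=b^t_i-(\theta^u_i-\theta^t_i) \ .$$
This number is in $(\frac12,1)$ if $b^t_i=1$, and in $(0,\frac12)$ if $b^t_i=0$.
\end{proof}

\begin{corollary}\label{labels}
Every input created by SHIFT has the following properties.
\begin{enumerate}
\item[(a)] Its optimal cost is at most the number of distinct labels.
\item[(b)] A point with label $c$ and a point of a later step with site $y$ are at distance at most $1$ if and only if $y$ is a corner of $c$.
\end{enumerate}
\end{corollary}
\begin{proof}
All points with label $c$ lie in $c+\theta^{n+1}+[0,1]^d$, which proves (a). For (b), let the two points be $x$ and $y+\theta^u$. For every $i$, the number $x_i-\theta^u_i$ is strictly between $c_i$ and $c_i+1$. Thus, it is within distance $1$ of the integer $y_i$ exactly when $y_i\in\{c_i,c_i+1\}$.
\end{proof}

\section{A lower bound of $\boldsymbol{2^{d-1}+\frac12}$}\label{mainres}
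We first choose the labels that will be used. Call a vector of $\Z^d$ {\em even} if all its coordinates are even, and {\em odd} if all of them are odd. For $y\in\Z^d$, let $r(y)\in\{0,1\}^d$ be the vector of residues of its coordinates modulo $2$. Then $y$ is a corner of exactly one even vector and exactly one odd vector, namely
$$\ev(y)=y-r(y) \qquad\mbox{and}\qquad \od(y)=y-(\one-r(y)) \ .$$
These two vectors determine $y$, since
\begin{equation}\label{sum}
\ev(y)+\od(y)=2y-\one \ .
\end{equation}
Using all even and odd vectors as labels would lead to a bound of $2^{d-1}$. To gain the additional $\frac12$ we omit a few of them, and use the set
$$C=\left(2\Z^d\setminus 4\Z^d\right)\ \cup\ \left((\one+2\Z^d)\setminus(\one+4\Z^d)\right) \ .$$
The {\em list} of a site $y$ is the set $L(y)$ of members of $C$ that have $y$ as a corner, so $L(y)=\{\ev(y),\od(y)\}\cap C$. A site is {\em shared} if its list has two members, and {\em private} if it has one.

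\begin{lemma}\label{lists}
The list $L(y)$ is empty if and only if $y\in\one+4\Z^d$. Distinct sites with non-empty lists have distinct lists.
\end{lemma}
\begin{proof}
We have $\ev(y)\notin C$ exactly when every coordinate of $y$ is $0$ or $1$ modulo $4$, and $\od(y)\notin C$ exactly when every coordinate is $1$ or $2$ modulo $4$. This proves the first claim.

A shared site is determined by its list, by (\ref{sum}). Suppose that $L(y)=\{c\}$, and let $c'$ be the other vector among $\ev(y)$ and $\od(y)$. For every $i$ we have $c'_i\in\{c_i-1,c_i+1\}$, and these two numbers differ modulo $4$. Since $c'\notin C$, the residue of $c'_i$ modulo $4$ is $1$ if $c$ is even, and $0$ if $c$ is odd. Thus $c$ determines $c'$, and by (\ref{sum}) it determines $y$.
\end{proof}

Let $m$ and $j$ be positive integers. The sites that we use are those of
$$Y=\{1,\ldots,4m\}^d\setminus(\one+4\Z^d) \ , \qquad |Y|=(4^d-1)\cdot m^d \ .$$
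Each of them is either shared or private. The random input $I^m$ is created by a single application of SHIFT, which has two phases.

In the first phase, there are $2j$ consecutive steps for every $r\in\{0,1\}^d$. In each of them, $Y_t$ is the set of shared sites $y\in Y$ with $r(y)=r$. A new fair coin is tossed in each step, to decide whether $b^t=r$ or $b^t=\one-r$. Thus, a point with site $y$ receives one of the labels $\ev(y)$ and $\od(y)$, each with probability $\frac12$.

In the second phase, there are two steps for every $r\in\{0,1\}^d$. In the first, $Y_t$ consists of the sites $y\in Y$ with $r(y)=r$ and $L(y)=\{\ev(y)\}$, and $b^t=r$. In the second, $Y_t$ consists of the sites $y\in Y$ with $r(y)=r$ and $L(y)=\{\od(y)\}$, and $b^t=\one-r$.

Altogether, every shared site of $Y$ is used $2j$ times, every private site of $Y$ is used once, and the label of every point belongs to the list of its site. The sites of one step are congruent modulo $2$, so two points of the same step are at distance at least $2$ and cannot be in one cluster.

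We first bound the optimal cost. All labels are in $C\cap\{0,\ldots,4m\}^d$, and $C$ consists of $2(2^d-1)$ residue classes modulo $4\Z^d$. On the other hand, the $m^d$ sites of $Y\cap4\Z^d$ are all used in one step. By Corollary \ref{labels}(a), every outcome satisfies
\begin{equation}\label{opt}
m^d\leq OPT(I^m)\leq 2(2^d-1)(m+1)^d \ .
\end{equation}

Next, fix a deterministic online algorithm, and let the random variable $ALG$ be its cost on $I^m$. As all labels are in $C$, Corollary \ref{labels}(b) gives the following property.
\begin{quote}
$(\ast)$ When a point with site $y$ is added to a cluster, all the points already in this cluster belong to earlier steps, and their labels are in $L(y)$.
\end{quote}
The {\em label set} of a cluster is the set of labels of its points. We say that a site $y\in Y$ is {\em marked} if at termination the algorithm has a cluster whose label set is exactly $L(y)$. By Lemma \ref{lists}, different marked sites have different such clusters. Therefore, $ALG$ is at least the number of marked sites.

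\begin{lemma}\label{private}
Every private site of $Y$ is marked.
\end{lemma}
\begin{proof}
Let $y$ be such a site, and consider the cluster that receives its point. By $(\ast)$, at the end of that step the label set of this cluster is $L(y)$. Any later point has a private site $y'\neq y$. By Lemma \ref{lists}, the one-element sets $L(y)$ and $L(y')$ are different, so by $(\ast)$ this point cannot join the cluster.
\end{proof}

For a site $y$, let $N_y$ be the number of clusters whose first point has site $y$. Clearly, $\sum_{y\in Y}N_y=ALG$.

\begin{lemma}\label{shared}
The probability that a shared site $y\in Y$ is not marked is at most $2^{-j}+\E[N_y]/j$.
\end{lemma}
\begin{proof}
Consider the $2j$ steps in which $y$ is used. Call such a step a {\em trial} if the algorithm adds the point with site $y$ to a non-empty cluster. The trial {\em fails} if the new point then receives the same label as the first point of that cluster.

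If some trial does not fail, then by $(\ast)$ the label set of the cluster contains both members of $L(y)$. Label sets never shrink, and by $(\ast)$ they never have more than two members. Hence $y$ is marked in this case.

The coins of the steps before step $t$ determine whether step $t$ is a trial, which cluster is used, and the label of the first point of this cluster. This label is in $L(y)$ by $(\ast)$. The label of the new point is uniform in $L(y)$ and is determined by the coin of step $t$. So a trial fails with probability $\frac12$, conditioned on all earlier coins. Let $F_k$ be the event that there are at least $k$ trials and the first $k$ of them fail. Summing over the possible steps of the $k$th trial gives $\Pr(F_k)\leq\frac12\Pr(F_{k-1})$, and so $\Pr(F_j)\leq2^{-j}$.

If $y$ is not marked, then either $F_j$ occurs, or there are fewer than $j$ trials. In the latter case $N_y>j$, which has probability at most $\E[N_y]/j$ by Markov's inequality.
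\end{proof}

Summing over all sites of $Y$, Lemmas \ref{private} and \ref{shared} give $\E[ALG]\geq(1-2^{-j})|Y|-\E[ALG]/j$, or equivalently,
$$\E[ALG]\geq\frac{j}{j+1}\cdot(1-2^{-j})\cdot(4^d-1)\cdot m^d \ .$$
We combine this with (\ref{opt}) and let $m$ grow. By Lemma \ref{yao}, the asymptotic competitive ratio of any randomized algorithm is at least
\begin{equation}\label{ratio}
\frac{j}{j+1}\cdot(1-2^{-j})\cdot\frac{4^d-1}{2(2^d-1)}=\frac{j}{j+1}\cdot(1-2^{-j})\cdot\frac{2^d+1}{2} \ .
\end{equation}
This holds for every $j$. Since GRID has absolute competitive ratio $2^d$, we have proved the following.

\begin{theorem}\label{main}
For every $d\geq1$, every deterministic or randomized online algorithm for unit clustering in $\R^d$ has asymptotic competitive ratio at least $2^{d-1}+\frac12$. In particular, the optimal asymptotic and absolute competitive ratios are $\Theta(2^d)$, with or without randomization.
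\end{theorem}

\begin{remark}\label{bits}
For $j=1$ there are $n=2^{d+2}$ steps, all coordinates are multiples of $2^{-n}$, and (\ref{ratio}) equals $(2^d+1)/8$. Thus, $O(2^d)$ binary digits after the point suffice for a lower bound of $\Omega(2^d)$. By Theorem \ref{algs} below, $\Omega(2^{d/2}/d)$ digits are necessary for such a bound.
\end{remark}

\section{A lower bound of $\boldsymbol{2^d}$ for unit covering}\label{cover}
For unit covering one label is enough. As in the deterministic bound of \cite{DT22}, we present points ever closer to the vertices of a single cube. We use steps without points to hide the position of this cube.

Let $\ell$ be a positive integer, and apply SHIFT in $2^d$ rounds. A round starts with $\ell$ {\em idle} steps, in which $Y_t=\emptyset$ and $b^t$ is chosen from $\{0,1\}^d$ uniformly and independently. It continues with one step for every $y\in\{0,1\}^d$, in which $Y_t=\{y\}$ and $b^t=y$. All labels are $0$, so all the points fit into one unit cube. By Lemma \ref{inv}, they also lie in the region $B=[-\frac12,\frac32]^d$.

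Fix a deterministic algorithm, a round, and the random choices of the earlier rounds. Let $t$ be the first step of this round that is not idle. By Lemma \ref{inv}, the offsets of all points of the round are at distance less than $2^{-t}$ from $\theta^t$. Let $z+[0,1]^d$ be a cube placed before the round, and suppose that it contains two points of the round. Their sites differ in some coordinate $i$, so $z_i<\theta^t_i+2^{-t}$ and $z_i+1>1+\theta^t_i-2^{-t}$. That is,
$$|z_i-\theta^t_i|<2^{-t} \ .$$
Due to the idle steps, $\theta^t_i$ is uniformly distributed over $2^\ell$ values, any two of which differ by at least $2^{-t+1}$. At most one of these values satisfies the last inequality. Thus, the cube contains two points of the round with probability at most $d\cdot2^{-\ell}$.

Suppose that fewer than $2^d$ cubes of the algorithm meet $B$ when the round starts. With probability at least $1-d\cdot2^{d-\ell}$, each of them contains at most one of the $2^d$ points of the round, and then the algorithm must place another cube that meets $B$. Consequently, with probability at least $1-d\cdot2^{2d-\ell}$, at least $2^d$ cubes meet $B$ after the last round.

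The input $I^m$ consists of $m$ independent copies of this sub-input, presented one after the other, where the $k$th copy is translated by $(4k,0,\ldots,0)$. No unit cube meets two of the translates of $B$. Hence $OPT(I^m)=m$, and the expected cost of the algorithm is at least $m\cdot 2^d\cdot(1-d\cdot2^{2d-\ell})$. We apply Lemma \ref{yao} and let $\ell$ grow. Together with the upper bound of GRID, this gives the following.

\begin{theorem}
For every $d\geq1$, the optimal asymptotic and absolute competitive ratios of randomized online algorithms for unit covering by cubes in $\R^d$ are equal to $2^d$.
\end{theorem}

\section{Polynomial upper bounds for bounded precision and for other norms}\label{upper}
In this section we show that the exponential lower bounds depend both on high precision and on the shape of the cube. We consider only competitive ratios, and make no claim of polynomial running time.

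\begin{theorem}\label{algs}
There are deterministic online algorithms for unit covering in $\R^d$, $d\geq2$, with the following absolute competitive ratios.
\begin{itemize}
\item $O(d^2\log^2(q+1))$ for cubes, if all coordinates are multiples of $\frac1q$ for a given integer $q\geq1$,
\item $O(d^2\log^2d)$ for Euclidean balls,
\item and $O(d^3\log^2(pd))$ for balls of the $\ell_p$ norm, where $1\leq p<\infty$.
\end{itemize}
The hidden constants are absolute, and in the last two cases the input points are arbitrary.
\end{theorem}

\subsection{A set cover procedure}
In online set cover, a ground set and a family of its subsets are known in advance. Elements are requested one at a time, and the algorithm chooses sets irrevocably so that all requested elements are covered. A {\em fractional cover} assigns values $\xi_S\geq0$ to the sets, such that $\sum_{S\ni g}\xi_S\geq1$ for every requested element $g$. Its cost is $\sum_S\xi_S$.

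The deterministic algorithm of Alon et al.\ \cite{AAABN} has a ratio that depends on the size of the ground set, which is infinite in our case. We use a variant of it in which untouched elements contribute nothing to the potential. For randomized algorithms, bounds in terms of the frequency and the set size appear in \cite{BD08}.

\begin{lemma}\label{sc}
Consider a countable set system in which every set has at most $s$ elements, and every element belongs to at least one and at most $f$ sets. There is a deterministic online algorithm that chooses at most $4\ln(s+1)\cdot\lceil\log_2(f+1)\rceil\cdot\tau$ sets, whenever the requested elements have a fractional cover of cost $\tau$.
\end{lemma}
\begin{proof}
Every set $S$ has a weight $w_S$, which is initially zero. Let $w(g)=\sum_{S\ni g}w_S$ and $\lambda=\ln(s+1)$. Define the potential
$$\Psi=(\mbox{number of chosen sets})+\frac1s\sum_{g\ \mathrm{uncovered}}\left(e^{\lambda w(g)}-1\right) \ ,$$
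where the sum is over all elements, requested or not, that are in no chosen set. At any time only finitely many terms are non-zero, and initially $\Psi=0$.

When $g$ is requested, the algorithm performs {\em augmentations} as long as $w(g)<1$. In one augmentation it goes over all the sets $S$ that contain $g$. For each of them it replaces $w_S$ by $2w_S+\frac1f$, and then it chooses $S$ if doing so decreases $\Psi$. If $g$ is still uncovered after the augmentations, the algorithm chooses an arbitrary set containing it.

We first bound the total weight. Let $H=\lceil\log_2(f+1)\rceil$. After $k$ updates of a set $S$ we have $w_S=(2^k-1)/f$. Once $w_S\geq1$, no element of $S$ starts another augmentation. Thus, every set takes part in at most $H$ augmentations. For a fractional cover $\xi$ of cost $\tau$, the sets taking part in any one augmentation have total $\xi$-value at least $1$, so there are at most $H\tau$ augmentations. Each of them adds at most $w(g)+1<2$ to the total weight, where $w(g)$ is the value at its start. Therefore $\sum_Sw_S\leq2H\tau$.

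Next, we claim that increasing $w_S$ by $\Delta$, together with the decision about $S$, increases $\Psi$ by at most $2\lambda\Delta$. If $S$ was chosen earlier, $\Psi$ does not change. Otherwise, let $\Psi_1$ and $\Psi_0$ be the new potentials with and without choosing $S$, and let $\pi=e^{-\lambda\Delta}$. Consider the average $\pi\Psi_0+(1-\pi)\Psi_1$. An uncovered element of $S$ whose old weight is $w$ contributes
$$\frac{\pi}{s}\left(e^{\lambda(w+\Delta)}-1\right)=\frac1s\left(e^{\lambda w}-1\right)+\frac{1-\pi}{s}$$
to it. There are at most $s$ such elements, the other elements contribute as before, and the number of chosen sets grows by $1-\pi$ on average. The new potential is therefore
$$\min\{\Psi_0,\Psi_1\}\leq\pi\Psi_0+(1-\pi)\Psi_1\leq\Psi+2(1-\pi)\leq\Psi+2\lambda\Delta \ ,$$
as claimed.

Finally, an uncovered element $g$ with $w(g)\geq1$ contributes at least $(e^\lambda-1)/s=1$ to $\Psi$. So choosing a set after the augmentations does not increase $\Psi$. We conclude that the number of chosen sets is at most $\Psi\leq2\lambda\sum_Sw_S\leq4\lambda H\tau$.
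\end{proof}

In the applications, every chosen set corresponds to a cube or a ball. If only one of them may be placed per point, we postpone placing each until an uncovered input point lies in it. This does not increase the cost.

\subsection{Cubes and bounded precision}
Let the ground set be $G=\frac1q\Z^d$, and let the sets be $G\cap(c+[0,1]^d)$ for $c\in G$. Then $s=f=(q+1)^d$. The points of $G$ in an arbitrary cube $z+[0,1]^d$ belong to one of these sets, obtained by rounding the coordinates of $z$ up to multiples of $\frac1q$. Thus, Lemma \ref{sc} applies with $\tau=OPT$, and the first part of Theorem \ref{algs} follows.

\subsection{Balls}
Here $\|\cdot\|$ is the $\ell_p$ norm, and we scale the input so that the balls have radius $1$. We round the input points to a fine grid. This loses little if a ball can be covered efficiently by slightly smaller balls, even fractionally.

\begin{lemma}\label{shrink}
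Let $0<\alpha,\delta\leq1$, and let $Z\subseteq\R^d$ be a finite non-empty set. Suppose that for every $x$ with $\|x\|\leq1$, at least $\alpha|Z|$ vectors $z\in Z$ satisfy $\|x-z\|\leq1-\delta$. Then there is a deterministic online algorithm for unit covering with absolute competitive ratio $O(\alpha^{-1}d^2\log^2(2d/\delta))$.
\end{lemma}
\begin{proof}
Let $G=\frac{\delta}{2d}\Z^d$, and let $[x]\in G$ be obtained from $x$ by rounding each coordinate to a nearest multiple of $\frac\delta{2d}$. Then $\|x-[x]\|\leq\|x-[x]\|_1\leq\frac\delta4$. For $c\in G$, let
$$S_c=\left\{g\in G:\ \|g-c\|\leq1-\tfrac\delta2\right\} \ .$$
For this set system we can take $s=f=\lfloor 4d/\delta+1\rfloor^d$. When a point $x$ arrives, we request $[x]$ from the algorithm of Lemma \ref{sc}. When this algorithm chooses $S_c$, we place the ball of radius $1$ centered at $c$. The solution is feasible, since $[x]\in S_c$ implies $\|x-c\|\leq1$.

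For every center $v$ of an optimal solution and every $z\in Z$, add $\frac1{\alpha|Z|}$ to the value of the set $S_{[v+z]}$. An input point $x$ satisfies $\|x-v\|\leq1$ for some center $v$. For at least $\alpha|Z|$ vectors $z$ we then have
$$\|[x]-[v+z]\|\leq\|x-v-z\|+\tfrac\delta2\leq1-\tfrac\delta2 \ .$$
Hence these values form a fractional cover, of cost $OPT/\alpha$, and Lemma \ref{sc} gives the bound.
\end{proof}

For the Euclidean norm, let $Z=\{\frac{\sigma}{2d}:\sigma\in\{-1,1\}^d\}$. Let $\rho=\|x\|\leq1$, and let $X=\langle x,\sigma\rangle$ for a uniformly random $\sigma$. We have $\E[X^2]=\rho^2$ and $\E[X^4]=3\rho^4-2\sum_ix_i^4\leq3\rho^4$. For $\rho>0$, the Paley--Zygmund inequality gives
$$\Pr\left(X^2\geq\frac{\rho^2}4\right)\geq\left(\frac34\right)^2\cdot\frac{\E[X^2]^2}{\E[X^4]}\geq\frac3{16} \ .$$
By symmetry, $\Pr(X\geq\frac\rho2)\geq\frac3{32}$, and this also holds for $\rho=0$. Whenever $X\geq\frac\rho2$,
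$$\left\|x-\frac\sigma{2d}\right\|^2=\rho^2-\frac Xd+\frac1{4d}\leq\rho^2-\frac\rho{2d}+\frac1{4d}\leq1-\frac1{4d}\leq\left(1-\frac1{8d}\right)^2 \ .$$
The middle inequality holds for $\rho=0$ and $\rho=1$, and so by convexity for all $\rho\in[0,1]$. Lemma \ref{shrink} with $\alpha=\frac3{32}$ and $\delta=\frac1{8d}$ proves the second part of Theorem \ref{algs}.

For general $p$ we use a standard covering of the $\ell_p$ ball by $2d$ smaller balls, known from work on Hadwiger's covering problem. Let $a=d^{-1/p}$, and let $Z$ consist of the $2d$ vectors that have one coordinate equal to $\pm a$ and all others equal to zero. If $\|x\|=1$, then $|x_i|\geq a$ for some $i$. Let $z\in Z$ be the vector whose $i$th coordinate is non-zero and has the sign of $x_i$. Since $(|x_i|-a)^p\leq|x_i|^p-a^p$, we have $\|x-z\|^p\leq1-\frac1d$. Moreover, $\|z\|^p=\frac1d\leq1-\frac1d$. By convexity, the whole segment from $0$ to $x$ is within distance $(1-\frac1d)^{1/p}\leq1-\frac1{pd}$ of $z$. These segments cover the ball, so Lemma \ref{shrink} applies with $\alpha=\frac1{2d}$ and $\delta=\frac1{pd}$. This completes the proof of Theorem \ref{algs}.

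\section{Conclusion}
We showed that neither randomization nor the freedom to slide clusters improves on the fixed grid by more than a factor of $2$, in any dimension. The exact ratio of unit clustering, which lies between $2^{d-1}+\frac12$ and $\frac53\cdot2^{d-1}$, remains open, as it does already for $d=1$. For covering by Euclidean balls, the optimal deterministic ratio is now known to be polynomial, between $d+1$ and $O(d^2\log^2d)$.

\end{document}
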